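\documentclass{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\saw}[1]{(\!(#1)\!)}
\newcommand{\sym}[1]{\langle #1\rangle}

\DeclareMathOperator{\tw}{tw}
\DeclareMathOperator{\codim}{codim}

\begin{document}

\title{Plane Curve Singularities with the Same Spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine the relations between the resolution data of two plane curve singularities that make their spectra equal. One of these relations shows that the spectrum does not determine the modality.
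\end{abstract}

\maketitle

\section*{Introduction}

The \emph{spectrum} of a reduced plane curve singularity is a finite list of rational numbers, obtained by using Hodge theory to choose logarithms of the eigenvalues of the monodromy \cite{St}. It carries the same information as the jumping numbers of the curve in the interval $(0,1)$, counted with multiplicity. For an irreducible curve it is a complete invariant of the topological type, and even the set of jumping numbers is enough \cite{Ja}.

For curves with several branches this is no longer so. Schrauwen, Steenbrink and Stevens \cite{SSS} found curves of different topological types with the same spectrum, by assembling the same pieces of a splice diagram in two ways. We call two curves with the same spectrum \emph{isospectral}. Is reassembly the only reason for two curves to be isospectral? If not, what are the other reasons, and which invariants of the curve do they disturb?

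This paper answers the first two questions, and the third for the modality. We attach to a curve its \emph{Seifert class} (Definition~\ref{class}). This is a formal sum of the local data at the exceptional divisors of a resolution, and it forgets how the divisors are connected. Informally, our main result is that two curves are isospectral if and only if they have the same monodromy eigenvalues and their Seifert classes differ by a rational combination of certain explicit relations. There is one family of relations for each prime number, and none of the families can be omitted. See Theorem~\ref{main}.

We then turn to the modality, which is the dimension of the $\mu$-constant stratum. Varchenko \cite{Va} bounded it in terms of the spectrum, and showed that the spectrum computes it for weighted homogeneous singularities. We prove that for plane curves the spectrum determines the modality up to an error less than the multiplicity, and that errors proportional to the multiplicity do occur (Theorem~\ref{modality}). Thus the modality is not determined by the spectrum. It is not determined by the real Seifert form either.

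The closest earlier work, besides \cite{SSS}, is that of Kerner \cite{Ke}. He expands the spectrum of a curve in terms of certain basic types, uses this to produce isospectral pairs, and takes up in \cite[Section~5.2]{Ke} the question of what the spectrum determines. We make no use of his results. Du Bois and Michel \cite{DM} showed that even the integral Seifert form does not determine the topological type, and Tucker \cite{Tu} discusses the corresponding question for jumping numbers.

The relations themselves have classical counterparts in number theory. They have the shape of the Hecke identity for Dedekind sums \cite{Kn}. Our proof that they suffice follows the method used by Koblitz and Ogus \cite{KO} and by Kubert \cite{Ku} for the Bernoulli distribution: decompose by Dirichlet characters, and use that $L(1,\chi)\neq 0$.

\section{Preliminaries.}

Throughout, a \emph{curve} is a reduced singular germ $C\subset(\C^2,0)$. We write $m$ for its multiplicity, $r$ for its number of branches and $\mu$ for its Milnor number. Let $\pi:X\to\C^2$ be an embedded resolution obtained by blowing up the origin and points infinitely near to it, and write
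\[
F=\pi^*C=\sum N_iE_i .
\]
The branches of the proper transform are included among the $E_i$, with $N_i=1$. The exceptional $E_i$ have $N_i\geq 2$. We write $j\sim i$ if $E_j$ is a different component meeting $E_i$, and call the number $v_i$ of such $j$ the \emph{valence} of $E_i$.

\begin{definition}
For a rational number $0<\alpha<1$, put
\[
n_C(\alpha)=\dim_{\C}\J((\alpha-\epsilon)C)/\J(\alpha C),\qquad 0<\epsilon\ll1,
\]
where $\J(\alpha C)=\pi_*\O_X(K_\pi-\lfloor\alpha F\rfloor)$ is the multiplier ideal.
\end{definition}

We normalize the spectrum to lie in $(0,2)$, and use the following standard facts.
\begin{itemize}
\item The spectrum consists of $\mu$ numbers and is symmetric about $1$. The number $1$ occurs $r-1$ times \cite{St}.
\item A number $\alpha\in(0,1)$ occurs $n_C(\alpha)$ times \cite{Bu}.
\item The characteristic polynomial of the monodromy is
\begin{equation}\label{acampo}
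\Delta_C(t)=(t-1)\prod\,(t^{N_i}-1)^{v_i-2},
\end{equation}
the product being taken over the exceptional divisors \cite{AC}.
\end{itemize}

Let $\saw{y}=y-\lfloor y\rfloor-\frac12$ for $y\notin\Z$, and $\saw{y}=0$ for $y\in\Z$. The next formula is well known; compare \cite{SSS}. We include a short derivation, using the restriction argument of \cite[Section~3]{ST} and \cite{Tu}.

\begin{lemma}\label{formula}
We have
\[
n_C(\alpha)=\sum_{\alpha N_i\in\Z}\Big(\frac{v_i-2}{2}+\sum_{j\sim i}\saw{\alpha N_j}\Big).
\]
\end{lemma}

\begin{proof}
Let $D$ be the sum of the $E_i$ with $\alpha N_i\in\Z$. All of these are exceptional, and $\lfloor(\alpha-\epsilon)F\rfloor=\lfloor\alpha F\rfloor-D$. By local vanishing \cite[Theorem~9.4.1]{La}, the first two terms of
\[
0\to\O_X(K_\pi-\lfloor\alpha F\rfloor)\to\O_X(K_\pi-\lfloor\alpha F\rfloor+D)\to\omega_D(-\lfloor\alpha F\rfloor)\to0
\]
have no higher direct images. So $n_C(\alpha)$ is the Euler characteristic of the third term. Since $F\cdot E_i=0$ for exceptional $E_i$, this gives
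\[
n_C(\alpha)=\#\{\text{nodes of }D\}+\sum_{E_i\subset D}\Big(-1+\sum_{j\sim i}\big(\alpha N_j-\lfloor\alpha N_j\rfloor\big)\Big).
\]
The fractional part of $\alpha N_j$ is $\saw{\alpha N_j}+\frac12$ if $E_j\not\subset D$, and is $\frac12$ less than this if $E_j\subset D$. The second case occurs twice for each node of $D$, and the formula follows.
\end{proof}

\begin{remark}\label{valence}
For exceptional $E_i$ we have $\sum_{j\sim i}N_j\equiv0\pmod{N_i}$. Hence a divisor of valence two adds nothing to the sum in Lemma~\ref{formula}, and a divisor of valence one with $\alpha N_i\in\Z$ adds $-\frac12$.
\end{remark}

\section{The Seifert Class of a Curve}

Lemma~\ref{formula} involves a neighbor $E_j$ of $E_i$ only through the residue of $N_j$ modulo $N_i$. We now record these residues in a form in which the relations among them are simple.

Let $V$ be the $\Q$-vector space generated by symbols $\sym{g,\tau}$, where $g$ is a positive integer and $\tau\in\Q/\Z$, subject only to
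\[
\sym{g,-\tau}=-\sym{g,\tau}.
\]

\begin{definition}\label{class}
Let $E_i$ be exceptional and $j\sim i$. Write $N_i=gn$ and $N_j=gb$ with $g=\gcd(N_i,N_j)$, and let $a$ be the inverse of $b$ modulo $n$. The \emph{symbol} of the ordered pair $(i,j)$ is $\sym{g,a/n}$. The \emph{Seifert class} $\sigma(C)\in V$ is the sum of the symbols of all such pairs.
\end{definition}

The pairs $(g,a/n)$ at $E_i$ describe how the monodromy rotates the boundary circles of the part of the Milnor fiber lying over $E_i$. By the congruence in Remark~\ref{valence}, the symbols at a divisor of valence one or two add up to zero. A further blowup does not change the residues at the old divisors, apart from possibly adding a zero residue. So $\sigma(C)$ is independent of the resolution.

Define a linear map $\beta$ from $V$ to the odd, finitely supported functions on $\Q/\Z$ by
\[
\beta\sym{g,a/n}(\alpha)=
\begin{cases}
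\saw{gb\alpha}&\text{if }gn\alpha\in\Z,\\
0&\text{otherwise,}
\end{cases}
\qquad ab\equiv1\!\!\pmod n .
\]
Let $e_C(\alpha)$ be the multiplicity of $e^{2\pi i\alpha}$ as a root of $\Delta_C$. By \eqref{acampo}, Lemma~\ref{formula} now reads
\begin{equation}\label{split}
n_C=\tfrac12e_C+\beta(\sigma(C))\qquad\text{on }(0,1).
\end{equation}
This is the decomposition of $n_C$ into its even and odd parts under $\alpha\mapsto1-\alpha$.

Rearranging the pieces of a resolution graph while keeping their multiplicities and residues changes neither $\Delta_C$ nor $\sigma(C)$, so it preserves the spectrum. The following curves are related in a different way.

\begin{example}\label{first}
For even integers $I,J\geq12$, let $C_{I,J}$ be the curve of multiplicity $8$ defined by
\[
y\,\big((y-x)^2+x^{2I-6}\big)\big((y-2x)^2+x^{J-6}\big)(y-3x+x^2)\big((y-3x)^2+x^{J-7}\big).
\]
There are five divisors of valence at least three. Two have multiplicities $8$ and $11$, with residues independent of $I$ and $J$. The other three have the following multiplicities and residues:
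\[
(2I;\,1,1,-2),\qquad(J;\,1,1,-2),\qquad(2J;\,1,J,J-1).
\]
There is also one divisor of valence one, of multiplicity $J$. In \eqref{acampo} it cancels the second of the three, so $C_{I,J}$ and $C_{J,I}$ have the same characteristic polynomial. For $I\neq J$ their Seifert classes differ. One computes that $\sigma(C_{I,J})-\sigma(C_{J,I})=R(J)-R(I)$, where
\[
R(I)=2\sym{1,\tfrac1I}+\sym{2,\tfrac1I}-\sym{2,\tfrac2I}-\sym{1,\tfrac1{2I}}-\sym{1,\tfrac1{2I}+\tfrac12}.
\]
We will see that $\beta(R(I))=0$, so the two curves are nevertheless isospectral.
\end{example}

\section{The Relations between Isospectral Curves}

For a prime $p$, a positive integer $g$ and $\tau\in\Q/\Z$, put
\[
R_p(g,\tau)=p\sym{g,\tau}+\sym{pg,\tau}-\sym{pg,p\tau}-\sum_{p\tau'=\tau}\sym{g,\tau'},
\]
where the sum runs over the $p$ solutions $\tau'\in\Q/\Z$. The element $R(I)$ of Example~\ref{first} is $R_2(1,1/I)$. Our main result is the following.

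\begin{theorem}\label{main}
For two curves $C$ and $C'$, the following are equivalent.
\begin{enumerate}
\item $C$ and $C'$ have the same spectrum.
\item $C$ and $C'$ have the same jumping numbers in $(0,1)$, with the same multiplicities.
\item $\Delta_C=\Delta_{C'}$, and $\sigma(C)-\sigma(C')$ is a rational linear combination of the elements $R_p(g,\tau)$.
\end{enumerate}
Moreover, for every prime $p$ there are isospectral curves $C$ and $C'$ for which $\sigma(C)-\sigma(C')$ is not a combination of the $R_\ell(g,\tau)$ with $\ell\neq p$.
\end{theorem}

We first reduce the equivalence to a statement about $\beta$. The multiplicity in $\Delta_C$ of a root of unity of order $d\geq2$ is $\sum_{d\mid N_i}(v_i-2)$. Since all exceptional $N_i$ are at least $2$, these numbers determine $\sum_{N_i=N}(v_i-2)$ for every $N$, by descending induction. Thus the function $e_C$ on $(0,1)$ determines $\Delta_C$, including the multiplicity $r-1$ of the root $1$. In view of \eqref{split}, both (1) and (2) are equivalent to the conditions
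\[
\Delta_C=\Delta_{C'}\qquad\text{and}\qquad\sigma(C)-\sigma(C')\in\ker\beta .
\]
So we must compute the kernel of $\beta$.

For $x\in V$ and a positive integer $k$, put
\[
\widehat x(k)=-2\sum_{\alpha\in\Q/\Z}\beta(x)(\alpha)\sin(2\pi k\alpha).
\]
Since $\beta(x)$ is odd and finitely supported, it is zero if and only if $\widehat x(k)=0$ for all $k$. We use the convention that $\cot\pi y=0$ for $y\in\Z$. With this convention the identity
\begin{equation}\label{cot}
\sum_{t=0}^{p-1}\cot\pi\Big(y+\frac tp\Big)=p\cot\pi py
\end{equation}
holds for all real $y$.

\begin{lemma}\label{fourier}
Let $x=\sym{g,\tau}$. Then $\widehat x(k)=0$ unless $g$ divides $k$, and
\[
\widehat x(gl)=g\cot\pi l\tau .
\]
\end{lemma}

\begin{proof}
The function $\beta(x)$ is invariant under translation by $1/g$, which gives the first claim. Write $\tau=a/n$ with $ab\equiv1\pmod n$. Then
\[
\widehat x(gl)=-2g\sum_{u\bmod n}\saw{bu/n}\sin\frac{2\pi lu}{n}
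=-2g\sum_{u\bmod n}\saw{u/n}\sin\frac{2\pi lau}{n}.
\]
The last sum is $-\frac12\cot(\pi la/n)$, by the usual finite Fourier expansion of $\saw{u/n}$.
\end{proof}

\begin{lemma}\label{kernel}
The kernel of $\beta$ is spanned by the elements $R_p(g,\tau)$.
\end{lemma}

\begin{proof}
Let $x=R_p(g,\tau)$, and choose a rational number representing $\tau$. By Lemma~\ref{fourier}, we need only evaluate $\widehat x$ at $k=gl$. If $p\nmid l$, then
\[
\frac{\widehat x(gl)}{g}=p\cot\pi l\tau-\sum_{t=0}^{p-1}\cot\frac{\pi l(\tau+t)}{p}=0
\]
by \eqref{cot}. If $p\mid l$, then
\[
\frac{\widehat x(gl)}{g}=p\cot\pi l\tau+p\cot\frac{\pi l\tau}{p}-p\cot\pi l\tau-p\cot\frac{\pi l\tau}{p}=0 .
\]
So the span $W$ of the $R_p(g,\tau)$ lies in $\ker\beta$.

For the reverse inclusion we may extend scalars to $\C$. The group $\widehat\Z^{\times}$ acts on $V$ by $u\sym{g,\tau}=\sym{g,u\tau}$. Since $\beta(ux)(\alpha)=\beta(x)(u^{-1}\alpha)$, the kernel of $\beta$ is stable under this action. The space $V\otimes\C$ is the direct sum of eigenspaces $V_\chi$, indexed by the odd primitive Dirichlet characters $\chi$. If $\chi$ has conductor $f$, then $V_\chi$ has a basis consisting of the elements
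\[
e(g,n)=\sum_{a\in(\Z/n)^{\times}}\chi(a)\sym{g,a/n},\qquad g\geq1,\quad f\mid n .
\]
It therefore suffices to show that each $x\in V_\chi\cap\ker\beta$ lies in $W\otimes\C$.

Let $f\mid n$, and consider
\[
\sum_{a\in(\Z/n)^{\times}}\chi(a)R_p(g,a/n),
\]
which lies in both $V_\chi$ and $W\otimes\C$. The solutions of $p\tau'=a/n$ are the fractions $a'/pn$ with $a'\equiv a\pmod n$. Those with denominator exactly $pn$ contribute $-e(g,pn)$ to this sum. Every other symbol that appears has denominator dividing $n$. So $e(g,pn)$ is congruent modulo $W\otimes\C$ to a combination of elements $e(g',n')$ with $n'\leq n$. By induction on the denominator, we may assume that
\[
x=\sum_gc_g\,e(g,f).
\]
Suppose that $x\neq0$, and let $g$ be the least index with $c_g\neq0$. Lemma~\ref{fourier} gives
\[
\widehat x(g)=g\,c_g\sum_{a\in(\Z/f)^{\times}}\chi(a)\cot\frac{\pi a}{f}=g\,c_g\,\frac{2f}{\pi}\,L(1,\chi).
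\]
This is nonzero by Dirichlet's theorem, contradicting $\beta(x)=0$.
\end{proof}

The equivalence in Theorem~\ref{main} is now proved. For the last assertion we must realize the relations by curves, and for this we need curves with several parts that can be varied independently.

Fix a multiplicity $m$. Given integers $w\geq1$, $h\geq0$ and $I>m+h+w$, put $i=m+h$ and $k=I-i$. A \emph{block} of type $(w,h)$ and \emph{exponent} $I$ is a polynomial
\[
\big((y-cx)^h+x^{2h}\big)\big((y-cx)^w+x^{w+k}\big),\qquad c\in\C,
\]
in which the first factor is omitted if $h=0$. We denote it by $[w,h;I]$. We consider curves of multiplicity $m$ defined by a product of blocks and linear forms, all having different tangents.

After we blow up the origin, the total transform of such a curve has local equation
\[
(\text{unit})\cdot x^m(z^h+x^h)(z^w+x^k),\qquad z=y/x-c,
\]
at the point corresponding to $[w,h;I]$. This is nondegenerate for its Newton polygon, whose vertices are $(m,w+h)$, $(i,w)$ and $(I,0)$. So it is resolved by the minimal regular subdivision of the normal fan. Put
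\[
d=\gcd(w,k),\qquad P=w/d,\qquad Q=k/d .
\]
The last side of the polygon gives a divisor $E$ with ray $(P,Q)$ and multiplicity $N=PI$, which meets $d$ branches. If $P>1$, then $E$ is followed by a chain ending in a divisor of valence one and multiplicity $I$. The remaining divisors of valence other than two are the first exceptional divisor and, when $h>0$, the one with ray $(1,1)$. Their multiplicities, valences and residues do not depend on the exponents.

Let $S(w,i,I)$ be the multiset of those numbers
\[
\frac jw+\frac1I\Big(u-\frac{ij}{w}\Big),\qquad j,u\in\Z,\quad 0<j<w,\quad u>\frac{ij}{w},
\]
which are less than $1$. We identify it with its counting function. It depends on $i$ only modulo $w$.

\begin{lemma}\label{blocks}
For a curve $C$ as above, $n_C$ is the sum of the functions $S(w,m+h,I)$ over its blocks $[w,h;I]$, plus a function that does not depend on the exponents.
\end{lemma}

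\begin{proof}
Fix a block. Let $\rho'$ and $\rho''$ be the rays adjacent to $\rho=(P,Q)$, with $\rho'$ on the side of $(1,0)$. We regard rays as linear forms on the plane of exponents. The corresponding multiplicities are $N'=\rho'(i,w)$ and $N''=\rho''(I,0)$, where $N''=0$ if $P=1$. Note that $\gcd(N,N')=\gcd(i,w)$ and $\gcd(N,N'')=I$.

The number $S(w,i,I)(\alpha)$ counts the lattice points $(u,j)$ on the open segment from $\alpha(i,w)$ to $\alpha(I,0)$. There are none unless $\alpha N\in\Z$, so assume this. As $\rho$ and $\rho'$ form a basis, $\rho'$ identifies these lattice points with the integers in the open interval $(\alpha N',\alpha N'+\alpha d)$. The right endpoint is congruent to $-\alpha N''$ modulo $\Z$, because $\rho'+\rho''$ is a multiple of $\rho$. Counting the integers in the interval, we get
\[
S(w,i,I)(\alpha)=\frac d2+d\saw{\alpha}+\saw{\alpha N'}+\saw{\alpha N''}
-\frac12[\alpha I\in\Z]-\frac12[\alpha\gcd(i,w)\in\Z],
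\]
where a bracket is $1$ if its condition holds and $0$ otherwise. The last term does not depend on $I$. The other terms are what $E$ and the chain following it contribute in Lemma~\ref{formula}.
\end{proof}

\begin{lemma}\label{identity}
For every prime $p$,
\[
p\,S(w,0,I)+S(pw,0,pI)=S(w,0,pI)+\sum_{t=0}^{p-1}S(pw,tw,I).
\]
\end{lemma}

\begin{proof}
Each term is a union of arithmetic progressions indexed by base points $j/pw$, and we compare the two sides one base point at a time. Suppose $p\nmid j$. As $t$ varies, $tj/p$ runs through $\frac1p\Z/\Z$. So the $p$ progressions of step $1/I$ on the right interlace to form the single progression of step $1/pI$ on the left. Suppose $p\mid j$. Then each side has $p$ copies of $\frac{j}{pw}+\frac1I\Z_{>0}$ and one copy of $\frac{j}{pw}+\frac1{pI}\Z_{>0}$.
\end{proof}

Now fix $p$ and $w$, and consider the two lists of blocks
\begin{align*}
\cA(I)&:\quad [w,0;I]\ \text{taken $p$ times, and}\ [pw,0;pI],\\
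\cB(I)&:\quad [pw,tw;I]\ \text{for $0\leq t<p$, and}\ [w,0;pI].
\end{align*}
For large $I$ and $J$, let $C(I,J)$ be a curve formed from $\cA(I)$, $\cB(J)$ and enough lines to make $m$ divisible by $pw$. By Lemmas~\ref{blocks} and~\ref{identity}, the function $n_{C(I,J)}$ is symmetric in $I$ and $J$. Hence $C(I,J)$ and $C(J,I)$ are isospectral.

To see that the prime $p$ is needed, take $w=1$ and let $I$ and $J$ be multiples of $p$. Define a linear form $\lambda$ on $V$ by $\lambda\sym{p,\tau}=\cot\pi\tau$ and $\lambda\sym{g,\tau}=0$ for $g\neq p$. By \eqref{cot}, it vanishes on $R_\ell(g,\tau)$ for every prime $\ell\neq p$.

The nonzero symbols at the divisor $E$ of a block have first entry $1$, or $\gcd(i,w)$, or the exponent of the block. So only the blocks of type $(p,0)$ affect the dependence of $\lambda$ on $I$ and $J$. For $[p,0;J]$ we have $N=J$ and $N'=J-p$, which gives the symbol $\sym{p,-p/J}$. In the same way $[p,0;pI]$ gives $\sym{p,-1/I}$. Therefore
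\[
\lambda\big(\sigma(C(I,J))-\sigma(C(J,I))\big)
=\Big(\cot\frac{\pi p}{I}-\cot\frac{\pi}{I}\Big)-\Big(\cot\frac{\pi p}{J}-\cot\frac{\pi}{J}\Big).
\]
For fixed $I$ this tends to infinity with $J$, so it is nonzero for large $J$. This finishes the proof of Theorem~\ref{main}.\qed

\begin{remark}\label{pairs}
The curves $C(I,J)$ and $C(J,I)$ even have the same spectral pairs, and hence the same real Seifert form \cite{Ne}. For a curve, the spectral pairs are determined by the spectrum together with the number of Jordan blocks of size two for each eigenvalue other than $1$. For an eigenvalue of order $e$, this number equals the number of nodes $E_i\cap E_j$ with $e$ dividing $N_i$ and $N_j$, minus the number of $E_i$ with $e$ dividing $N_i$ and all $N_j$ for $j\sim i$; see \cite[Section~14]{EN}. In a block, the chain leading up to $E$ contributes $1$ or $0$ according as $e$ does or does not divide $\gcd(i,w)$. The divisor $E$ and the chain following it contribute $0$. So the count does not depend on the exponents.
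\end{remark}

\section{The Spectrum and the Modality}

By a theorem of Gabrielov \cite{Ga}, the (right) modality of $C$ is the dimension of the $\mu$-constant stratum in a miniversal unfolding. It equals $\mu-\codim(C)$, where
\begin{equation}\label{codim}
\codim(C)=\sum_q\frac{m_q(m_q+1)}{2}-\phi-1 .
\end{equation}
Here $q$ runs through the points blown up in the minimal resolution, always including the origin, and $m_q$ is the multiplicity of the proper transform at $q$. The number $\phi$ counts the $q$ that lie on at most one exceptional divisor. See \cite{Wa} and \cite[Section~II.2]{GLS}.

\begin{theorem}\label{modality}
The modalities of two isospectral curves differ by less than the larger of their multiplicities. On the other hand, for every $s\geq1$ there are two curves of multiplicity $20s$ with the same spectral pairs whose modalities differ by $s$.
\end{theorem}

The proof consists of isolating the part of the modality that the spectrum does not see. Define the \emph{twist} of a resolution to be
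\[
\sum\frac{\gcd(N_i,N_j)^2}{N_iN_j},
\]
summed over the nodes $E_i\cap E_j$ of $F$. Let $\tw(C)>0$ be the twist of the minimal resolution. Blowing up a node does not change the twist, and blowing up any other point of an exceptional divisor increases it by one. So $\tw(C)$ is at most the twist of any resolution.

\begin{lemma}\label{dedekind}
The number $\codim(C)+\tw(C)$ is determined by the spectrum.
\end{lemma}

For irreducible curves, a closely related comparison between the average signature and the codimension was made by Borodzik \cite{Bo}.

\begin{proof}
Write $s(b,N)=\sum_{u\bmod N}\saw{u/N}\saw{bu/N}$ for the Dedekind sum. By \eqref{split},
\[
\sum_{0<\alpha<1}\saw{\alpha}\,n_C(\alpha)=\sum_{\text{nodes}}\big(s(N_j,N_i)+s(N_i,N_j)\big),
\]
where we have used that $s(N,1)=0$. By Dedekind reciprocity, twelve times the term belonging to a node is
\[
-3+\frac{N_i}{N_j}+\frac{N_j}{N_i}+\frac{\gcd(N_i,N_j)^2}{N_iN_j}.
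\]
Suppose the minimal resolution consists of $t$ blowups. Then there are $t-1+r$ nodes. For exceptional $E_i$ we have $\sum_{j\sim i}N_j/N_i=-E_i^2$. These numbers add up to $t+(t-1)+(t-\phi)$, since each blowup creates a $(-1)$-curve and lowers the self-intersection of each exceptional divisor through its center. The ratios whose denominator belongs to a branch add up to the intersection number of the proper transform with the exceptional part of $F$, which is $\sum m_q^2$. Hence
\begin{align*}
12\sum_{0<\alpha<1}\saw{\alpha}\,n_C(\alpha)&=2-3r-\phi+\sum_qm_q^2+\tw(C)\\
&=\codim(C)+\tw(C)+\delta+3-3r ,
\end{align*}
where $\delta=\sum m_q(m_q-1)/2$. The spectrum determines $r$, and it determines $\delta$ by Milnor's formula $2\delta=\mu+r-1$.
\end{proof}

We next record how to compute the twist of a toric modification. Suppose that $x=0$ is exceptional, and that the Newton polygon of the total transform runs from $(N,w)$ down to the horizontal axis. Let its sides have primitive normals $(P_j,Q_j)$ for $1\leq j\leq l$, and let the line through the $j$th side meet the horizontal axis at $I_j$. Let $(i_j,w_j)$ be the upper vertex of the $j$th side, and put $I_0=N$ and $w_{l+1}=0$. We use the minimal regular subdivision of the normal fan.

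Consider adjacent rays $(P,Q)$ and $(P',Q')$ in the cone of the vertex $(i_j,w_j)$, with multiplicities $M$ and $M'$. Then $\gcd(M,M')=\gcd(i_j,w_j)$ and $|P/M-P'/M'|=w_j/MM'$. So the terms coming from this cone telescope, with sum
\begin{equation}\label{chain}
\frac{\gcd(i_j,w_j)^2}{w_j}\Big(\frac1{I_{j-1}}-\frac1{I_j}\Big).
\end{equation}
In the cone of the last vertex each term is $1/PP'=|Q/P-Q'/P'|$, and the last exceptional ray is $(1,\lceil Q_l/P_l\rceil)$. So the terms coming from that cone have sum
\begin{equation}\label{dead}
\lceil Q_l/P_l\rceil-Q_l/P_l .
\end{equation}

\begin{lemma}\label{bound}
We have $\tw(C)\leq m$.
\end{lemma}

\begin{proof}
Let $q$ be a point on exactly one exceptional divisor, of multiplicity $N$. Suppose the proper transform meets this divisor at $q$ with intersection number $w$, and has $r_q\geq1$ branches there. We claim that it can be resolved so that the nodes over $q$ contribute at most $w/N+w-r_q$ to the twist.

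We use induction on the number of blowups needed over $q$. If none is needed, then $w=1$ and the contribution is $1/N$. Otherwise choose a second coordinate that does not divide the local equation, and make the toric modification described above. The expression \eqref{chain} is at most $w_j(1/I_{j-1}-1/I_j)$, and \eqref{dead} is at most $P_l-1$.

The divisor of the $j$th side has multiplicity $P_jI_j$. The proper transform meets it away from the other exceptional divisors, with total intersection number $d_j=(w_j-w_{j+1})/P_j$ and, say, $r_j$ branches. By induction, these points contribute at most $(w_j-w_{j+1})/I_j+d_j-r_j$.

On adding these bounds, the terms involving $I_1,\dots,I_l$ cancel. What remains is
\[
\frac wN+(P_l-1)+\sum_jd_j-r_q\ \leq\ \frac wN+w-r_q ,
\]
since $w=\sum P_jd_j$. This proves the claim. Applying it at the points of the proper transform on the first exceptional divisor gives $\tw(C)\leq1+m-r\leq m$.
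\end{proof}

The first assertion of Theorem~\ref{modality} follows at once from Lemmas~\ref{dedekind} and~\ref{bound}.

For the second, take $p=w=2$ in the construction of the previous section. The lists $\cA$ and $\cB$ together have multiplicity $20$. Put $m=20s$, and let $C$ be formed from $s$ copies of $\cA(m+7)$ and $s$ copies of $\cB(m+8)$. Let $C'$ be obtained by exchanging $m+7$ and $m+8$. These curves have the same spectral pairs, by Lemmas~\ref{blocks} and~\ref{identity} and the argument of Remark~\ref{pairs}.

Their toric resolutions are minimal, since every $(-1)$-curve has valence at least three. By \eqref{chain} and \eqref{dead}, and counting the $d$ nodes where the branches meet $E$, a block $[w,h;I]$ contributes
\[
\Big\lceil\frac kw\Big\rceil-\frac kw+\frac{\gcd(w,k)^2-\gcd(w,m+h)^2}{wI},\qquad k=I-m-h,
\]
to the twist, up to a constant independent of $I$. The values are as follows.
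\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|c|c|c}
&\text{block}&I=m+7&I=m+8\\ \hline
\cA(I)&[2,0;I]\ \text{(twice)}&\frac12-\frac{3}{2I}&0\\
&[4,0;2I]&\frac12-\frac{3}{2I}&0\\ \hline
\cB(I)&[4,0;I]&\frac14-\frac{15}{4I}&0\\
&[4,2;I]&\frac34-\frac{3}{4I}&\frac12\\
&[2,0;2I]&0&0
\end{array}
\]
The total for $\cA(I)$ minus the total for $\cB(I)$ is $\frac12$ when $I=m+7$, and $-\frac12$ when $I=m+8$. Hence $\tw(C)-\tw(C')=s$. By Lemma~\ref{dedekind}, the modality of $C$ exceeds that of $C'$ by $s$. This proves Theorem~\ref{modality}.\qed

\begin{example}
Write $y_c=y-cx$. For $s=1$ the two curves are defined by
\begin{multline*}
(y_1^2+x^{I-18})(y_2^2+x^{I-18})(y_3^4+x^{2I-16})\\
\cdot(y_4^4+x^{J-16})(y_5^2+x^4)(y_5^4+x^{J-18})(y_6^2+x^{2J-18}),
\end{multline*}
with $(I,J)=(27,28)$ and $(I,J)=(28,27)$. Both have $14$ branches and Milnor number $573$. Evaluating \eqref{codim} directly gives codimensions $378$ and $379$, so the modalities are $195$ and $194$.
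\end{example}

\begin{remark}
Adding the square of a new variable shifts the spectrum by $\frac12$ and preserves the modality. So the spectrum fails to determine the modality of an isolated hypersurface singularity in every number of variables greater than one.
\end{remark}

\section{A question about curves of bounded multiplicity.}

Theorem~\ref{main} describes isospectrality by linear relations. It does not say that one can pass from $C$ to $C'$ by applying one relation at a time, with an actual curve at each stage. The blocks that realize a relation use up multiplicity, and a given curve may not have room for them.

In particular, our curves requiring the prime $p$ have multiplicity greater than $p^2$. This suggests that for curves of bounded multiplicity, finitely many primes should suffice in Theorem~\ref{main}. We have not proved this.

\end{document}
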